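# Optimal Rates for High-Dimensional Learning under Approximate Sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Ye, and Lee proved that learning with a folded concave penalty (FCP) has excess risk of order $n^{-1/3}$, up to logarithms of the dimension $p$, under approximate sparsity and without restricted strong convexity. We improve this rate to $n^{-1/2}$ for the same formulation, under a subset of their assumptions. The main tool is a uniform deviation bound in the $\ell_1$ norm that needs neither convexity nor a linear-model structure. A matching lower bound identifies the minimax rate. We also show that the change of tuning is necessary: under the original restriction on the curvature of the FCP, the exponent $1/3$ cannot be improved for the solutions that their Lasso-initialized bound covers. Finally, under a published hardness assumption for sparse PCA, our tractable solutions have the best dependence on the sparsity level available in polynomial time.

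## 1. Introduction

We study the estimation of $p$ parameters from $n\ll p$ i.i.d. observations $Z_1,\dots,Z_n$ of a random vector $Z$. Given a loss $L(\beta,z)$, write
$$\mathbb L(\beta)=\mathbb E L(\beta,Z),\qquad \mathcal L_n(\beta)=\frac1n\sum_{i=1}^nL(\beta,Z_i),\qquad \mathcal E(\beta)=\mathbb L(\beta)-\inf_{\beta'}\mathbb L(\beta')$$
for the population risk, the empirical risk, and the excess risk. The FCP approach (Fan and Li 2001, Zhang 2010) seeks to minimize
$$\mathcal L_{n,\lambda}(\beta)=\mathcal L_n(\beta)+\mathcal P(\beta),\qquad \mathcal P(\beta)=\sum_{j=1}^pP_\lambda(|\beta_j|),\qquad P_\lambda(\theta)=\int_0^\theta\frac{[a\lambda-x]_+}{a}\,dx, \tag{1}$$
with tuning parameters $a,\lambda>0$.

Liu, Ye, and Lee (2022), hereafter LYL, analyzed (1) without restricted strong convexity (RSC). They assume that some $s$-sparse vector has excess risk at most $\varepsilon_A$, and they require $a<1/U$, where $U$ is the coordinatewise smoothness constant of the loss. Their Theorem 1 concerns points that satisfy the significant subspace second-order necessary conditions (S³ONC). If such a point has an objective value no larger than that of the Lasso solution, their bound has the leading terms
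$$\frac{s\sqrt{\ln p}}{n^{1/3}}+\sqrt{\frac{\varepsilon_A}{n^{1/3}}}+\varepsilon_A . \tag{2}$$
Their bound for points with suboptimality gap $\Gamma$ also decays as $n^{-1/3}$.

We show that a different choice of $(a,\lambda)$ replaces these two bounds by
$$B\sqrt{\frac{\ln p}{n}}+\varepsilon_A\qquad\text{and}\qquad\sqrt{\frac{s\ln p}{n}}+\Gamma+\varepsilon_A, \tag{3}$$
respectively. Here $B$ bounds the $\ell_1$ norm of the sparse vector, so $B=O(s)$ for bounded entries. The second bound in (3) is close to classical $\ell_0$ model selection (Barron et al. 1999). The first is the main improvement, since it applies to solutions that are computable in polynomial time when the loss is convex.

Bounds like the first one are well known when the loss depends on $\beta$ through a linear predictor (Bühlmann and van de Geer 2011; see Foster et al. 2018 for nonconvex losses). Results on stationary points of nonconvex penalized problems usually need a curvature condition (Loh and Wainwright 2015, Elsener and van de Geer 2018). For general convex losses, the exponent $1/2$ is attained by other estimators under moment conditions on the gradient. These include mirror descent (Nemirovski et al. 2009; see Agarwal et al. 2012 for lower bounds) and sample average approximation with a strongly convex regularizer (Liu and Tong 2024).

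Those arguments do not apply to (1) or to the Lasso. Indeed, empirical risk minimizers of general convex losses can need $\Omega(p)$ samples (Feldman 2016, Carmon et al. 2023, Burla and Livni 2026). Feldman's examples include Lipschitz losses on the $\ell_1$ ball and smooth losses on the Euclidean ball. We show that coordinatewise smoothness and a bound on the $\ell_1$ norm together exclude this behavior, even without convexity. To our knowledge, this uniform convergence result is new.

### 1.1. Summary of results

Table 1 compares the rates. Our contributions are as follows.

1. We prove a uniform deviation bound of order $n^{-1/2}$ that adapts to both the $\ell_0$ and the $\ell_1$ norm (Proposition 1). It gives (3) without the Lipschitz assumption of LYL and without the S³ONC (Theorem 1 and Corollary 1).
2. We prove a matching minimax lower bound (Theorem 2).
3. We show that, for $a<1/U$, no choice of $\lambda$ improves the exponent in (2) (Theorem 3).
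4. We ask whether a polynomial-time estimator can attain the second rate in (3) for all convex losses. Under the sparse PCA assumption of Buhai et al. (2024), it cannot (Theorem 4). This is our only conditional result.

**Table 1.** Excess risk bounds. The constants $\sigma,U,R$ of Section 2, the additive term $\varepsilon_A$, and lower-order terms are omitted.

| Solutions | LYL | This paper | Optimality |
|---|---|---|---|
| Suboptimality gap $\Gamma$ | $\sqrt{\frac{s\ln p}{n}}+\frac1{n^{1/3}}+\sqrt{\frac{\Gamma+\varepsilon_A}{n^{1/3}}}+\Gamma$ | $\sqrt{\frac{s\ln p}{n}}+\Gamma$ | Theorem 2 |
| No worse than Lasso, $a<1/U$ | $\frac{s\sqrt{\ln p}}{n^{1/3}}+\sqrt{\frac{\varepsilon_A}{n^{1/3}}}$ | $\left(\frac{B^2\ln p}{n}\right)^{1/3}$ | Theorem 3 |
| No worse than Lasso, larger $a$ | not covered | $B\sqrt{\frac{\ln p}{n}}$ | Theorems 2 and 4 |

### 1.2. Organization of the paper

Section 2 lists the assumptions, and Section 3 describes the solutions that we consider. Sections 4 and 5 state the upper and lower bounds, and Section 6 concludes. The longer proofs are in the Appendix.

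We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_0$ for the number of nonzero entries, and $\|X\|_{\psi_1}=\inf\{x>0:\mathbb Ee^{|X|/x}\le2\}$. The letters $c$ and $C$ denote positive universal constants that may change between occurrences.

## 2. Settings and assumptions

Let $K=[-R,R]^p$. The loss is measurable, and $\inf\mathbb L>-\infty$.

**Assumption 1 (approximate sparsity).** Some $\beta^\circ\in K$ satisfies $\mathcal E(\beta^\circ)\le\varepsilon_A$, $\|\beta^\circ\|_0\le s$, and $\|\beta^\circ\|_1\le B$, where $s\ge 1$ and $B>0$.

**Assumption 2.** For each $\beta\in K$, $\|L(\beta,Z)-\mathbb L(\beta)\|_{\psi_1}\le\sigma$.

**Assumption 3.** For almost every $z$ and each $j$, the partial derivative $\partial_jL(\cdot,z)$ exists and is $U$-Lipschitz along the $j$th coordinate direction.

All three assumptions are made by LYL, and one may always take $B=sR$. Since $U$ can be enlarged, we assume throughout that $UR^2\ge\sigma$. For a confidence level $\delta\in(0,1)$, put
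$$\omega=\ln(4p),\qquad \zeta=\ln(4pUR^2/\sigma),\qquad t=\ln(20p/\delta).$$
Thus $1<\omega\le\min\{\zeta,t\}$.

Under Assumption 2, Bernstein's inequality (Vershynin 2018, Theorem 2.8.1) gives a universal $c_0$ such that, for fixed $\beta\in K$ and $x>0$,
$$\mathbb P\Big[|\mathcal L_n(\beta)-\mathbb L(\beta)|>c_0\sigma\big(\sqrt{x/n}+x/n\big)\Big]\le2e^{-x}. \tag{4}$$

## 3. Stationarity conditions and the Lasso initialization

A point $\hat\beta\in K$ is *stationary on $K$* if there are $\varkappa_j\in\partial|\hat\beta_j|$ such that the vector
$$g=\nabla\mathcal L_n(\hat\beta)+\big(P'_\lambda(|\hat\beta_j|)\varkappa_j\big)_{j\le p}$$
satisfies $\langle g,\beta-\hat\beta\rangle\ge0$ for all $\beta\in K$.

The S³ONC of LYL require that $g=0$ and that $U+P''_\lambda(|\hat\beta_j|)\ge0$ whenever $0<|\hat\beta_j|<a\lambda$. The second requirement holds automatically if $a\ge1/U$. If $a<1/U$, it forbids entries with $0<|\hat\beta_j|<a\lambda$.

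We call $\hat\beta$ *Lasso-dominant with slack $\Gamma\ge0$* if
$$\mathcal L_{n,\lambda}(\hat\beta)\le\inf_{\beta\in K}\{\mathcal L_n(\beta)+\lambda\|\beta\|_1\}+\Gamma. \tag{5}$$
LYL assume that $\mathcal L_{n,\lambda}(\hat\beta)\le\mathcal L_{n,\lambda}(\hat\beta^{\ell_1})$, where $\hat\beta^{\ell_1}$ minimizes $\mathcal L_n+\lambda\|\cdot\|_1$. Because $P_\lambda(\theta)\le\lambda\theta$, their condition implies (5) with $\Gamma=0$.

Condition (5) also holds at any $\Gamma$-optimal solution of the Lasso on $K$, and at every iterate of a descent method for (1) started there. For convex losses, finding such a point is a convex program.

## 4. Statistical performance bounds

All our upper bounds follow from one inequality.

**Proposition 1.** *Let Assumptions 2 and 3 hold, and let $n\ge\omega$. There is a universal $C_1\ge1$ such that, with probability at least $1-\delta$, every $\beta\in K$ and every $S\subseteq\{1,\dots,p\}$ satisfy*
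$$|\mathcal L_n(\beta)-\mathbb L(\beta)|\le C_1\left[\sigma\sqrt{\frac{|S|\zeta+t}{n}}+\sigma\,\frac{|S|\zeta+t}{n}+\|\beta_{S^c}\|_1\sqrt{\frac{\sigma U\omega}{n}}\right].$$

*Proof.* See Section A.1. ∎

**Remark 1.** The proof rounds $\beta$ at random to a grid. This is a form of Maurey's empirical method (Pisier 1981), which Shalev-Shwartz et al. (2010) used to sparsify minimizers of smooth functions. Rounding at a single scale gives only $n^{-1/3}$. We instead chain over dyadic scales. Each step of the chain is a second difference of $\mathcal L_n-\mathbb L$ along one coordinate, and this is an average of small, bounded, centered variables. No bound on the gradient is needed.

Set $\lambda_0=4C_1\sqrt{\sigma U\omega/n}$.

**Theorem 1.** *Let Assumptions 1–3 hold, with $n\ge t$ and $\lambda\ge\lambda_0$. Suppose that $a\lambda\ge R$ or $a\lambda^2\ge8C_1\sigma\zeta/n$. For a universal $C_2$, put*
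$$\Delta=C_2\left[\sigma\sqrt{\frac tn}+\frac{\sigma^2\zeta}{n\,a\lambda^2}\,\mathbb 1\{a\lambda<R\}\right].$$
*With probability at least $1-2\delta$, the following hold for all $\hat\beta\in K$ and $\Gamma\ge0$.*

*(i) If $\mathcal L_{n,\lambda}(\hat\beta)\le\mathcal L_{n,\lambda}(\beta^\circ)+\Gamma$, then*
$$\mathcal E(\hat\beta)\le\varepsilon_A+\Gamma+\min\{\lambda B,\ sa\lambda^2/2\}+\Delta.$$

*(ii) If $\hat\beta$ is Lasso-dominant with slack $\Gamma$, then*
$$\mathcal E(\hat\beta)\le\varepsilon_A+\Gamma+\lambda B+\Delta.$$

*(iii) If $L(\cdot,z)$ is convex, $a\lambda\ge2R$, and $\hat\beta$ is stationary on $K$, then the bound in (ii) holds with $\Gamma=0$.*

*Proof.* See Section A.2. ∎

**Corollary 1.** *Let Assumptions 1–3 hold, with $n\ge4t$. Each statement below holds with probability at least $1-2\delta$.*

*(a) Let $n\ge Cs\zeta$, $\lambda\ge\lambda_0$, and $a\lambda^2=\sigma\sqrt{\zeta/(sn)}$. Every $\hat\beta$ as in Theorem 1(i) satisfies*
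$$\mathcal E(\hat\beta)\le\varepsilon_A+\Gamma+C\sigma\sqrt{\frac{s\zeta+t}{n}}.$$

*(b) Let $\lambda=\lambda_0$ and $a\lambda\ge\min\{R,(\zeta/\omega)\sqrt{\sigma/U}\}$. Every $\hat\beta$ as in Theorem 1(ii) satisfies*
$$\mathcal E(\hat\beta)\le\varepsilon_A+\Gamma+CB\sqrt{\frac{\sigma U\ln(4p)}{n}}+C\sigma\sqrt{\frac tn}.$$

*(c) Let $a\le1/U$, $n\ge C\zeta B^2/(a\sigma)$, and $\lambda=(\sigma^2\zeta/(anB))^{1/3}$. Every $\hat\beta$ as in Theorem 1(ii) satisfies*
$$\mathcal E(\hat\beta)\le\varepsilon_A+\Gamma+C\left(\frac{\sigma^2B^2\zeta}{an}\right)^{1/3}+C\sigma\sqrt{\frac tn}.$$

*Proof.* We check the hypotheses of Theorem 1 and evaluate its bounds.

In (a), the condition $a\lambda^2\ge8C_1\sigma\zeta/n$ follows from $n\ge64C_1^2s\zeta$. Both $sa\lambda^2$ and $\sigma^2\zeta/(na\lambda^2)$ equal $\sigma\sqrt{s\zeta/n}$.

In (b), suppose that $a\lambda<R$, since otherwise the bound is immediate. Then $a\lambda^2\ge4C_1\sigma\zeta/\sqrt{n\omega}$. This is at least $8C_1\sigma\zeta/n$, and it gives $\sigma^2\zeta/(na\lambda^2)\le\sigma\sqrt{\omega/n}$.

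In (c), we have $\sigma^2\zeta/(na\lambda^2)=\lambda B$, and the condition on $n$ makes this at most $\sigma/(16C_1^2)$. Hence $a\lambda^2\ge16C_1^2\sigma\zeta/n$. Since $a\le1/U$, also $\lambda\ge\lambda_0$. ∎

**Remark 2.** In (a), $\lambda$ may be taken large enough that $a<1/U$, so this part applies within the range of LYL. In (b), the penalty may become constant at a threshold $a\lambda$ that does not grow with $n$. Thus large coefficients can still be left unshrunk. The tuning in (b) uses none of $s$, $B$, and $\varepsilon_A$.

**Remark 3.** Parts (ii) and (iii) of Theorem 1 do not use the sparsity of $\beta^\circ$. Part (i) holds with $\mathcal P(\beta^\circ)$ in place of the minimum, and
$$\mathcal P(\beta^\circ)\le\lambda^q(a\lambda^2/2)^{1-q}\sum_j|\beta^\circ_j|^q\qquad(0<q\le1).$$
The theorem therefore also covers weak sparsity, which LYL left for future work.

## 5. Lower bounds

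The losses constructed for this section are Lipschitz on $K$. They therefore also satisfy the additional assumption of LYL.

### 5.1. The minimax rate

**Theorem 2.** *Let $B\ge\sqrt{\sigma/U}$, $k=\min\{s,\lfloor UB^2/\sigma\rfloor\}$, and $p\ge4k$. For every $n$, there are a loss and a family of distributions that satisfy Assumptions 1–3 with $\varepsilon_A=0$ and have the following property. Every estimator $\hat\beta$, under some distribution in the family, satisfies*
$$\mathcal E(\hat\beta)\ge c\,\sigma\min\Big\{1,\sqrt{k\ln(p/k)/n}\Big\}$$
*with probability at least $1/3$.*

*Proof.* See Section A.3. ∎

**Remark 4.** Suppose also that $p\ge4s^2$, $UR^2/\sigma\le p^C$, and $n\ge Ck\ln p$. Theorem 2 and Corollary 1(a)–(b) show that the minimax excess risk, at constant confidence, has the exact order
$$\min\big\{\sigma\sqrt s,\ B\sqrt{\sigma U}\big\}\sqrt{\frac{\ln p}{n}}.$$
Near-global minimizers of (1) attain it. Lasso-dominant points attain it whenever $UB^2\le C\sigma s$.

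### 5.2. The restriction on the curvature of the penalty

**Theorem 3.** *Let $a,\lambda>0$ be arbitrary, $B=sR$, and $p\ge\max\{s,n\}$. Put*
$$\epsilon=\min\Big\{\sigma,\ \big(\sigma^2B^2/(an)\big)^{1/3}\Big\},$$
*and assume that $\epsilon\ge128\sigma/\sqrt n$. There is a problem with a convex loss that satisfies Assumptions 1–3 with $\varepsilon_A=0$ and has the following property. With probability at least $1/2$, some S³ONC point $\hat\beta\in K$ satisfies*
$$\mathcal L_{n,\lambda}(\hat\beta)\le\mathcal L_{n,\lambda}(\hat\beta^{\ell_1})\qquad\text{and}\qquad\mathcal E(\hat\beta)\ge c\,\epsilon.$$

*Proof.* See Section A.4. ∎

**Remark 5.** Corollary 1(c) is thus sharp up to the factor $\zeta^{1/3}$. An $n^{-1/2}$ guarantee for all of these solutions requires $a$ of order at least $\sqrt n$, which is the order used in Corollary 1(b). The theorem concerns the class of solutions covered by the bound of LYL, and not the output of one particular algorithm. Zhang et al. (2017) give related examples of poor local minima in linear regression.

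### 5.3. Convex losses and polynomial time

Two questions remain. The loss used for Theorem 2 is nonconvex, so convexity might permit a better rate. Also, for bounded entries, the tractable bound in Corollary 1(b) scales as $s$, whereas Corollary 1(a) scales as $\sqrt s$.

For the second question we use negative-spike sparse PCA. One observes $m$ i.i.d. vectors in $\mathbb R^{p+1}$ and must decide whether their law is $N(0,I)$ or $N(0,I-\theta vv^\top)$. Here $v_1=-(s+1)^{-1/2}$, and $s$ other entries of $v$, chosen uniformly with random signs, equal $\pm(s+1)^{-1/2}$. The rest are zero. The following is a special case of the hardness assumption of Buhai et al. (2024), who support it with low-degree and statistical query lower bounds.

**Hypothesis H.** *Fix $\alpha\in(0,0.1]$. Let $p=s^2$, $m=\lceil s^{2-\alpha}\rceil$, and $\theta=(s+1)/(s+2)$. No polynomial-time test succeeds with probability $1-o(1)$ as $s\to\infty$.*

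**Theorem 4.**

*(a) Let $n\ge2$ and $C\ln^2n\le s\le\min\{n,p\}$. There is a family of problems with a convex loss that satisfy Assumptions 1–3 with*
$$\varepsilon_A=0,\qquad \sigma,U,R\le C\ln(np),\qquad B\le C\sqrt s\ln n.$$
*On some member of the family, any given estimator has excess risk at least $c\sqrt{s/n}/\ln n$ with probability at least $1/2$.*

*(b) Assume Hypothesis H, and fix $\alpha\in(0,0.1]$ and $b>0$. No polynomial-time estimator, given the data and $(s,\sigma,U,R)$, guarantees*
$$\mathcal E(\hat\beta)\le\varepsilon_A+\big(\sigma UR\ln(np)\big)^{b}\,\frac{s^{1-\alpha}}{\sqrt n} \tag{6}$$
*with probability at least $2/3$ on all problems with convex losses that satisfy Assumptions 1–3. This holds even for $n=p=s^2$, for losses that can be evaluated in polynomial time, and for estimators with dense output.*

*Proof.* See Section A.5. ∎

**Remark 6.** On the family in (a), Corollary 1(b) gives $\sqrt{s/n}$ up to logarithms. In general, since one may take $B=sR$, it gives (6) with $\alpha=0$.

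The idea of treating one coordinate of a sparse PCA sample as a response is due to Bresler et al. (2018). Buhai et al. (2024) and Kelner et al. (2024) used it with a negative spike to obtain hardness results for regression. The squared loss in those reductions fluctuates by a polynomial amount on $K$. We therefore construct a different convex loss, for which $\sigma$ and $U$ are logarithmic.

## 6. Conclusion

Under the assumptions of LYL, the FCP formulation attains the minimax rate, of order $n^{-1/2}$. For convex losses, the same exponent is attained in polynomial time. The exponent $1/3$ for Lasso-initialized solutions is the exact cost of the restriction $a<1/U$.

Three limitations remain. For convex losses, our minimax bounds match only up to logarithms. The computational lower bound depends on Hypothesis H. We also do not know whether a polynomial-time estimator can replace $B\sqrt{U/\sigma}$ by a polynomial in $s$ when the former is much larger.

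## Appendix: Technical proofs

### A.1. Proof of the uniform deviation bound

**Step 1: Normalization.** Let $\rho=\lceil R\sqrt{U/\sigma}\rceil$ and $r=R/\rho$. Then $r\le\sqrt{\sigma/U}\le2r$ and $\ln(4p\rho^2)\le2\zeta$. After replacing the loss by $L(r\beta,z)/\sigma$, Assumptions 2 and 3 hold on $[-\rho,\rho]^p$ with both constants equal to one. We keep the original values of $\omega$, $\zeta$, and $t$.

Write $\xi=\mathcal L_n-\mathbb L$. For given $\beta$ and $S$, put
$$k=|S|,\qquad b=\|\beta_{S^c}\|_1,\qquad y=\frac{k\zeta+t}{n},\qquad v=b\sqrt{\frac\omega n}.$$
It suffices to prove that $|\xi(\beta)|\le C(\sqrt y+y+v)$ for all $\beta$ and $S$, with probability at least $1-\delta$.

**Step 2: The good event.** For $\ell\ge0$, let $\tau_\ell=2^{-\ell}$ and $G_\ell=\tau_\ell\mathbb Z^p\cap[-\rho,\rho]^p$. For $x\in G_\ell$, define
$$\Lambda_\ell(x)=\sum_{j:\,x_j\ne0}\ln\big(4p\,x_j^2/\tau_\ell^2\big),\qquad Q_\ell(x)=\frac{\Lambda_\ell(x)+\ell+t}{n}.$$
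These weights satisfy
$$\sum_{x\in G_\ell}e^{-\Lambda_\ell(x)}\le\Big(1+2\sum_{i\ge1}\frac1{4pi^2}\Big)^p\le e.$$

Consider the following inequalities, for all $\ell$, all $x\in G_\ell$, and all $j$ with $x\pm\tau_\ell e_j\in G_\ell$:
$$|\xi(x)|\le c_0\big(\sqrt{Q_\ell(x)}+Q_\ell(x)\big), \tag{7}$$
$$|\xi(x+\tau_\ell e_j)+\xi(x-\tau_\ell e_j)-2\xi(x)|\le\tau_\ell^2\min\big\{2,\sqrt{2Q_\ell(x)}\big\}. \tag{8}$$
By (4), inequality (7) fails with probability at most $2e^{-nQ_\ell(x)}$. By Assumption 3, the second difference of $L(\cdot,z)$ lies in $[-\tau_\ell^2,\tau_\ell^2]$. Hoeffding's inequality therefore gives the same bound for (8). The total failure probability is at most
$$2(p+1)\,e\sum_{\ell\ge0}e^{-\ell-t}\le\delta.$$

From now on, fix a sample for which (7), (8), and the smoothness in Assumption 3 hold. Expectations below refer only to auxiliary rounding.

**Step 3: Rounding.** Fix $\beta$ and $S$. Let $\beta^{(\ell)}\in G_\ell$ have independent coordinates. Its $j$th coordinate has mean $\beta_j$ and is supported on the multiples of $\tau_\ell$ adjacent to $\beta_j$.

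If $f'$ is $1$-Lipschitz, then $|\mathbb Ef(W)-f(\mathbb EW)|\le\operatorname{Var}(W)/2$. Applying this to the loss, one coordinate at a time, gives
$$|\mathbb E\xi(\beta^{(\ell)})-\xi(\beta)|\le p\tau_\ell^2\longrightarrow0. \tag{9}$$

Define
$$N_\ell=1+k+2^\ell b,\qquad h_\ell=\frac{2k(\zeta+\ell)+2^\ell b\omega+\ell+t}{n}.$$
We claim that
$$\mathbb E\|\beta^{(\ell)}\|_0^2\le N_\ell^2,\qquad\mathbb EQ_\ell(\beta^{(\ell)})\le h_\ell. \tag{10}$$
Rounding never reverses a sign, so $\mathbb E|\beta_j^{(\ell)}|=|\beta_j|$. Hence $\|\beta^{(\ell)}\|_0$ is a sum of independent Bernoulli variables with total mean at most $k+2^\ell b$. This proves the first bound.

For the second bound, a coordinate in $S$ contributes at most $\ln(4p\rho^24^\ell)\le2(\zeta+\ell)$ to $\Lambda_\ell$. A coordinate equal to $i\tau_\ell\ne0$ contributes $\ln(4pi^2)\le|i|\omega$. The coordinates outside $S$ therefore contribute at most $2^\ell b\omega$ in expectation.

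**Step 4: Chaining.** Let $\ell\ge1$ and $x=\beta^{(\ell)}$. Move each coordinate of $x$ that is an odd multiple of $\tau_\ell$ by $\pm\tau_\ell$, with independent fair signs. The result has the law of $\beta^{(\ell-1)}$, because its coordinates are independent and have the required means and supports. It stays in the box because $\rho$ is an integer.

Make these moves one at a time. There are at most $\|x\|_0$ of them. Every intermediate point $x'$ lies in $G_\ell$ and has $|x'_j|\le2|x_j|$ for all $j$. Thus
$$\Lambda_\ell(x')\le\Lambda_\ell(x)+\|x\|_0\ln4\le2\Lambda_\ell(x),$$
and so $Q_\ell(x')\le2Q_\ell(x)$.

A move changes the conditional expectation of $\xi$ by half of a second difference at $x'$. By (8), this change is at most $\tau_\ell^2\min\{1,\sqrt{Q_\ell(x)}\}$ in absolute value. The Cauchy–Schwarz inequality and (10) give
$$|\mathbb E\xi(\beta^{(\ell-1)})-\mathbb E\xi(\beta^{(\ell)})|\le d_\ell:=4^{-\ell}N_\ell\min\{1,\sqrt{h_\ell}\}.$$

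Since $N_{\ell+1}\le2N_\ell$ and $h_{\ell+1}\le2h_\ell$, we have $d_{\ell+1}\le d_\ell/\sqrt2$ for all $\ell\ge0$. Sum over all levels finer than $\ell$ and use (9). At level $\ell$, apply (7), (10), and Jensen's inequality. This yields
$$|\xi(\beta)|\le c_0\big(\sqrt{h_\ell}+h_\ell\big)+3d_\ell\qquad\text{for every }\ell\ge0. \tag{11}$$

**Step 5: Choice of the level.** Let $m=1+k+b^2$ and $D=\sqrt y+v$. Choose the smallest $\ell\ge0$ for which $q=2^\ell$ satisfies $q^2\ge\min\{m,n/\omega\}$. This minimum is at least one, so $q^2\le4\min\{m,n/\omega\}$. Since $m\omega/n\le y+v^2\le D^2$, we obtain
$$u:=q\sqrt{\omega/n}\le2\min\{D,1\}.$$

Using $k\le p$ and $\log_2x\le x^2$, we also have
$$(k+1)\ell=(k+1)\log_2\sqrt{k+1}+(k+1)\log_2\frac q{\sqrt{k+1}}\le(k+1)\omega+q^2.$$
It follows that
$$h_\ell\le4y+2u^2+uv\le4y+10\min\{D^2,D\}.$$
In particular, $\sqrt{h_\ell}\le4D$ and $h_\ell\le4y+10D$.

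Finally, $4^{-\ell}N_\ell=(1+k)/q^2+b/q$. If $q^2\ge m$, this is at most $2$, so $d_\ell\le8D$. Otherwise $q^2\ge n/\omega$, so $d_\ell\le y+v$. In both cases, (11) gives $|\xi(\beta)|\le C(y+D)$, as required. ∎

### A.2. Proof of the excess risk bounds

Work on the event of Proposition 1, intersected with the event
$$\mathcal L_n(\beta^\circ)\le\mathbb L(\beta^\circ)+2c_0\sigma\sqrt{t/n}. \tag{12}$$
By (4), the intersection has probability at least $1-2\delta$.

For $\hat\beta\in K$, take $S=\{j:|\hat\beta_j|>a\lambda\}$, $k=|S|$, and $b=\|\hat\beta_{S^c}\|_1$. We have $P_\lambda(\theta)\ge\lambda\theta/2$ for $\theta\le a\lambda$, and $P_\lambda(\theta)=a\lambda^2/2$ for larger $\theta$. Hence
$$\mathcal P(\hat\beta)\ge ka\lambda^2/2+\lambda b/2.$$

Since $\lambda\ge\lambda_0$, the last term in Proposition 1 is at most $\lambda b/4$. If $a\lambda\ge R$, then $k=0$. Otherwise,
$$C_1\sigma\frac{k\zeta}{n}\le\frac{ka\lambda^2}{8},\qquad C_1\sigma\sqrt{\frac{k\zeta}{n}}\le\frac{ka\lambda^2}{8}+\frac{2C_1^2\sigma^2\zeta}{na\lambda^2}.$$
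For a suitable $C_2$, it follows that
$$\mathbb L(\hat\beta)\le\mathcal L_n(\hat\beta)+\tfrac12\mathcal P(\hat\beta)+\tfrac12\Delta, \tag{13}$$
and that the last term in (12) is at most $\Delta/2$.

Part (i) follows from (12), (13), and $\mathcal P(\beta^\circ)\le\min\{\lambda B,sa\lambda^2/2\}$. Part (ii) follows in the same way, because (5) implies $\mathcal L_{n,\lambda}(\hat\beta)\le\mathcal L_n(\beta^\circ)+\lambda B+\Gamma$.

For (iii), the condition $a\lambda\ge2R$ gives $\lambda/2\le P'_\lambda(|\hat\beta_j|)\le\lambda$. Convexity and stationarity give
$$\mathcal L_n(\beta^\circ)-\mathcal L_n(\hat\beta)\ge\sum_jP'_\lambda(|\hat\beta_j|)\varkappa_j(\hat\beta_j-\beta^\circ_j)\ge\frac\lambda2\|\hat\beta\|_1-\lambda B\ge\frac12\mathcal P(\hat\beta)-\lambda B.$$
Combining this with (12) and (13) completes the proof. ∎

### A.3. Proof of the minimax lower bound

We use the standard reduction to testing, as in Raskutti et al. (2011). By rescaling, assume that $\sigma=U=1$. Then $R\ge1$ and $B\ge\sqrt k$.

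Since $p\ge4k$, Lemma 4.10 of Massart (2007) provides $M\ge2$ subsets $S_1,\dots,S_M$ of size $k$ such that
$$|S_i\triangle S_j|\ge k/2\quad(i\ne j),\qquad\ln M\ge0.23\,k\ln(p/k).$$
Put $\beta_0=0$ and $\beta_i=\mathbf 1_{S_i}/(2\sqrt k)$. These vectors lie in $K$ and obey the bounds on $\|\cdot\|_0$ and $\|\cdot\|_1$ in Assumption 1. They are pairwise at Euclidean distance at least $8^{-1/2}$.

Let $x$ be uniform on $\{\pm1\}^p$. Put $f_\beta(x)=\sin\langle x,\beta\rangle$ and $\eta=\min\{1,\sqrt{\ln M/(100n)}\}$. Under the $i$th distribution, $y\in\{\pm1\}$ has $\mathbb E[y\mid x]=\eta f_{\beta_i}(x)$. Define
$$L(\beta,(x,y))=\tfrac15\Big(\tfrac\eta2f_\beta(x)^2-yf_\beta(x)\Big).$$
Then $|L|\le0.3$ and $|\partial_j^2L|\le0.4$, so Assumptions 2 and 3 hold. Moreover,
$$\mathbb L(\beta)-\mathbb L(\beta_i)=\frac\eta{10}\|f_\beta-f_{\beta_i}\|_{L^2}^2.$$
Thus $\beta_i$ is an exact minimizer.

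The inequalities $|\sin u-u|\le|u|^3/6$ and $\mathbb E\langle x,\beta\rangle^6\le15\|\beta\|^6$ give
$$\|f_{\beta_i}-f_{\beta_j}\|_{L^2}\ge\frac1{\sqrt8}-\frac{\sqrt{15}}{24}>0.19\qquad(i\ne j).$$
The Kullback–Leibler divergence of the $i$th sample law from the $0$th is at most $n\eta^2\le(\ln M)/100$.

By Theorem 2.5 of Tsybakov (2009), every estimator, for some $i$, has $\|f_{\hat\beta}-f_{\beta_i}\|_{L^2}\ge0.095$ with probability at least
$$\frac{\sqrt M}{1+\sqrt M}\left(0.98-\sqrt{\frac{0.02}{\ln M}}\right)>\frac13.$$
On this event, the excess risk is at least $c\eta$. ∎

### A.4. Proof of the lower bound for a given tuning

**Case 1: $\lambda B\ge\epsilon$.** Use the deterministic loss
$$L(\beta)=\frac\mu2\sum_{j\le s}(\beta_j-R)^2,\qquad\mu=\frac{\epsilon}{sR^2}\le U.$$
Its minimizer $(R,\dots,R,0,\dots,0)$ satisfies Assumption 1. The partial derivatives at zero have magnitude at most $\mu R=\epsilon/B\le\lambda$. Hence zero is the Lasso solution and satisfies the S³ONC. Its excess risk is $\epsilon/2$.

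**Case 2: $\lambda B<\epsilon$.** Set
$$k=\Big\lfloor\frac{n\epsilon^2}{256\sigma^2}\Big\rfloor\in[64,n],\qquad\gamma=\frac{\sigma}{2\sqrt{kn}},\qquad\nu=\frac{\sigma}{2R\sqrt k}=\frac{\gamma\sqrt n}{R}.$$
The definition of $\epsilon$ gives
$$a\lambda^2<\frac{a\epsilon^2}{B^2}\le\frac{\sigma^2}{n\epsilon}\le\frac\gamma8. \tag{14}$$

Let $z$ be uniform on $\{\pm1\}^k$, and define the convex loss
$$L(\beta,z)=\sum_{j\le k}\big[\varphi(\beta_j)-\nu z_j\beta_j\big],\qquad\varphi(\theta)=\frac{\gamma\theta^2}{2R^2}+\frac U4\big[|\theta|-R/2\big]_+^2.$$
The population minimizer is zero, so Assumption 1 holds with $\varepsilon_A=0$. Assumption 3 holds because $\gamma/R^2\le U/2$. On $K$, the centered loss $W$ is subgaussian with variance proxy $\sigma^2/4$. Therefore $\mathbb Ee^{|W|/\sigma}\le(2e^{1/2})^{1/2}<2$, which is Assumption 2.

Let $\hat\beta$ be a global minimizer of (1) over $\mathbb R^p$. It satisfies the S³ONC and $\mathcal L_{n,\lambda}(\hat\beta)\le\mathcal L_{n,\lambda}(\hat\beta^{\ell_1})$. Its entries with $j>k$ vanish. For $j\le k$, the entry $\hat\beta_j$ minimizes
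$$\varphi(\theta)-\nu\bar z_j\theta+P_\lambda(|\theta|),$$
where $\bar z_j$ is the sample mean of $z_j$. Since $\varphi'(R)\ge UR/4>\nu$, we have $\hat\beta\in K$.

Call $j\le k$ *good* if $1/2\le\sqrt n|\bar z_j|\le4$. The variable $\sqrt n\,\bar z_j$ has second moment one and fourth moment at most three. The Paley–Zygmund and Chebyshev inequalities show that $j$ is good with probability at least $3/16-1/16=1/8$. By independence and Chebyshev's inequality, at least $k/16$ indices are good with probability at least $1/2$.

For a good $j$, evaluate the one-dimensional objective at $\theta=(R/2)\operatorname{sign}(\bar z_j)$. By (14), its value is at most
$$\gamma/8-\gamma/4+\gamma/16=-\gamma/16.$$
Since $\varphi$ and $P_\lambda$ are nonnegative, $\nu|\bar z_j||\hat\beta_j|\ge\gamma/16$. Hence $|\hat\beta_j|\ge R/64$. Summing over the good indices gives
$$\mathcal E(\hat\beta)=\sum_{j\le k}\varphi(\hat\beta_j)\ge ck\gamma\ge c\epsilon.\qquad∎$$

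### A.5. Proof of the lower bounds for convex losses

Put $\kappa=14+\ln n$ and $T=C_3\sqrt{\ln(np)}$, where $C_3$ is a large universal constant. Let $X\in\mathbb R^{m\times p}$ have columns of norm at most $2$. Let $w\in\mathbb R^m$ have $\|w\|\le2$, and let $\eta\in[1/n,1]$.

One observation is $Z=(X,\widetilde Y)$, where
$$Y\sim N(\eta w,I_m),\qquad\widetilde Y=Y\,\mathbb 1\{\|X^\top Y\|_\infty\le T\}.$$
The loss is
$$L(\beta,Z)=\ln\Big(e^{\Phi(\beta)-\kappa}+e^{-\langle\widetilde Y,X\beta\rangle}\Big),\qquad\Phi(\beta)=\min_{\gamma\in\mathbb R^p}\Big\{\tfrac12\|X(\beta-\gamma)\|^2+T\|\gamma\|_1\Big\}. \tag{15}$$
Evaluating it requires only a convex quadratic program.

**Lemma 1.** *The loss (15) is convex. For every $R\ge1$, it satisfies Assumptions 2 and 3 with $\sigma=C\kappa$ and some $U$ with $\sigma\le U\le C\ln(np)$. Moreover:*

*(a) $\mathbb L\ge-\kappa$, and $\mathbb L(\beta)\le0$ implies $\|X\beta\|\le4\kappa$.*

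*(b) Suppose that $\|X\bar\beta\|\le2$ and $\langle w,X\bar\beta\rangle\ge1/2$. Then $\mathbb L(\bar\beta)<0$, and every $\beta$ with $\mathbb L(\beta)\le\mathbb L(\bar\beta)+\eta/5$ satisfies*
$$X\beta\ne0,\qquad\frac{\langle w,X\beta\rangle}{\|X\beta\|}\ge\frac1{16\kappa}.$$

*Proof.* By Lasso duality,
$$\Phi(\beta)=\max\{\langle u,X\beta\rangle-\|u\|^2/2:\ \|X^\top u\|_\infty\le T\}.$$
The maximizer $u$ is the Euclidean projection of $X\beta$ onto the feasible set, and $\nabla\Phi=X^\top u$. Thus $\Phi$ is convex, $|\partial_j\Phi|\le T$, and $\partial_j\Phi$ is $4$-Lipschitz along $e_j$. It follows that $L$ is convex. Since also $\|X^\top\widetilde Y\|_\infty\le T$, its partial derivatives are $(4+T^2)$-Lipschitz along the coordinate directions.

Fix $\beta$. Let $\gamma$ attain the minimum in (15), and put $g=X(\beta-\gamma)$. The bound $\|X^\top\widetilde Y\|_\infty\le T$ gives
$$-\Phi(\beta)-\langle\widetilde Y,X\beta\rangle\le-\tfrac12\|g\|^2-\langle\widetilde Y,g\rangle.$$
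The Gaussian moment generating function gives
$$\mathbb E\exp\Big(-\tfrac14\|g\|^2-\tfrac12\langle\widetilde Y,g\rangle\Big)\le1+e^{\|g\|-\|g\|^2/8}\le9.$$
Hence the nonnegative variable $W=L(\beta,Z)-\Phi(\beta)+\kappa$ satisfies $\mathbb Ee^{W/2}\le1+9e^{\kappa/2}\le e^\kappa$. By Jensen's inequality, $\|W\|_{\psi_1}\le4\kappa$. Centering proves Assumption 2.

For (a), note that $\mathbb L\ge\Phi-\kappa\ge-\kappa$. If $\mathbb L(\beta)\le0$, then $\Phi(\beta)\le\kappa$. Therefore
$$\|X\beta\|\le\|g\|+2\|\gamma\|_1\le\sqrt{2\kappa}+2\kappa/T\le4\kappa.$$

For (b), the truncation occurs with probability $\pi\le2p\,e^{-(T-4)^2/8}$. The Cauchy–Schwarz inequality and a large choice of $C_3$ give
$$\|\mathbb E\widetilde Y-\eta w\|\le\sqrt{5\pi}\le\frac{\eta}{400\kappa}. \tag{16}$$
We have $\Phi(\bar\beta)\le2$ and $\mathbb Ee^{\langle\widetilde Y,X\bar\beta\rangle}\le1+e^6$. Using $\ln(1+x)\le x$ and (16), we obtain
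$$\mathbb L(\bar\beta)\le-\langle\mathbb E\widetilde Y,X\bar\beta\rangle+e^{9-\kappa}\le-0.48\eta.$$

A vector $\beta$ as in (b) thus has $\mathbb L(\beta)\le-0.28\eta$, and $\|X\beta\|\le4\kappa$ by (a). Since $\mathbb L(\beta)\ge-\langle\mathbb E\widetilde Y,X\beta\rangle$, inequality (16) yields $\langle w,X\beta\rangle\ge0.27$. The claim follows. ∎

**Lemma 2.** *Let $w\sim N(0,I_m/m)$. Given $w$, let $Y_1,\dots,Y_n$ be i.i.d. $N(\eta w,I_m)$, where $n\eta^2\le m/(64\kappa)^2$. Let $\hat u$, with $\|\hat u\|\le1$, be computed from the $Y_i$ and independent randomness. Then*
$$\mathbb P\Big[\langle w,\hat u\rangle\ge\frac1{16\kappa}\Big]\le2e^{-m/(2048\kappa^2)}.$$

*Proof.* The posterior law of $w$ is Gaussian with covariance at most $I_m/m$. Its mean $\bar w$ is a centered Gaussian vector with covariance at most $(n\eta^2/m^2)I_m$. Except with probability $e^{-m/2}$,
$$\|\bar w\|\le2\sqrt{n\eta^2/m}\le1/(32\kappa).$$
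Given the data and $\hat u$, the variable $\langle w-\bar w,\hat u\rangle$ is centered Gaussian with variance at most $1/m$. It is at least $1/(32\kappa)$ with probability at most $e^{-m/(2048\kappa^2)}$. ∎

*Proof of Theorem 4(a).* Take $m=s$, $X=[I_s\ \ 0]$, $R=4\kappa$, and $\eta=\sqrt{s/n}/(64\kappa)$. The conditions on $s$ ensure that $\eta\in[1/n,1]$. The family consists of the problems (15) with $1/2\le\|w\|^2\le4$.

The vector $\bar\beta=(w,0)$ satisfies the hypothesis of Lemma 1(b). By Lemma 1, the risk then has a minimizer supported on the first $s$ coordinates, with Euclidean norm at most $4\kappa$. Thus Assumption 1 holds with $\varepsilon_A=0$ and $B=4\kappa\sqrt s$.

Suppose that an estimator had $\mathcal E(\hat\beta)\le\eta/5$ with probability at least $1/2$ on every member of the family. Draw $w\sim N(0,I_s/s)$. It belongs to the family with probability at least $0.9$. By Lemma 1(b), the vector $\hat u=X\hat\beta/\|X\hat\beta\|$ would satisfy $\langle w,\hat u\rangle\ge1/(16\kappa)$ with probability at least $0.45$. This contradicts Lemma 2, because $s\ge C\kappa^2$. ∎

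*Proof of Theorem 4(b).* Suppose that an estimator guarantees (6). We build a test that violates Hypothesis H. Arrange the $m$ input vectors as the rows of a matrix, and divide it by $\sqrt m$. Let $w$ be its first column and $X$ the remaining $p$ columns. Set
$$n=p=s^2,\qquad R=1,\qquad\eta=s^{-3\alpha/4}.$$

Simulate $n$ observations of the problem (15). Run the estimator for its polynomial time budget, and form $\hat u=X\hat\beta/\|X\hat\beta\|$. Set $\hat u=0$ if this is undefined. Repeat $\lceil\ln s\rceil$ times with fresh noise. Declare that a spike is present if $\langle w,\hat u\rangle\ge1/(16\kappa)$ in some repetition.

Without a spike, $w\sim N(0,I_m/m)$ is independent of $X$. For large $s$,
$$n\eta^2=s^{2-3\alpha/2}\le m/(64\kappa)^2.$$
By Lemma 2 and a union bound, the test errs with probability $o(1)$.

With a spike, put $\beta^\circ=\sqrt{s+1}\,(v_2,\dots,v_{p+1})$. This vector has $s$ nonzero entries, each equal to $\pm1$. The pairs $\sqrt m\,\big(w_i,(X\beta^\circ)_i\big)$ are i.i.d. centered Gaussian vectors. The variance of the second entry and the covariance of the two entries are, respectively,
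$$s-\frac{\theta s^2}{s+1}=\frac{2s}{s+2}\qquad\text{and}\qquad\frac{\theta s}{s+1}=\frac s{s+2}.$$
Gaussian concentration and Chebyshev's inequality show that, with probability $1-o(1)$, all columns of $(w,X)$ have norm at most $2$ and
$$\|X\beta^\circ\|\le2,\qquad\langle w,X\beta^\circ\rangle\ge1/2.$$

Condition on such an input. By Lemma 1, the simulated problem satisfies Assumptions 1–3 with $\varepsilon_A=\mathcal E(\beta^\circ)$ and $\sigma,U=O(\ln s)$. Hence (6) gives, with probability at least $2/3$,
$$\mathbb L(\hat\beta)\le\mathbb L(\beta^\circ)+s^{-\alpha}(\ln s)^{O(1)}\le\mathbb L(\beta^\circ)+\eta/5$$
for large $s$. By Lemma 1(b), each repetition then detects the spike with probability at least $2/3$. The test succeeds with probability $1-o(1)$, contradicting Hypothesis H. ∎
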